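\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}

\title[Canonical ampleness for hyperbolic varieties]
{A short proof of the Hu--Meng--Zhang theorem on canonical divisors
of hyperbolic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


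\begin{abstract}
Hu, Meng and Zhang proved that the canonical divisor of an algebraic Lang
hyperbolic $\Q$-Gorenstein normal projective variety is ample along the klt
locus, assuming a weak form of abundance and the non-hyperbolicity of
Calabi--Yau varieties. We give a shorter proof under the same assumptions. The
required model is constructed in one step, and one consequence of the cone
theorem gives all the positivity that is needed.
\end{abstract}

\subjclass[2020]{32Q45, 14E30}
\keywords{algebraic Lang hyperbolicity, canonical divisor, cone theorem}

\maketitle

\section{Introduction}

All varieties are defined over $\C$. A projective variety is called
{\it algebraic Lang hyperbolic} when it receives no non-constant morphism from an
abelian variety. Lang \cite{La} predicted that all subvarieties of such a variety
are of general type.

The first purpose of this note is to simplify the proof of the main theorem of Hu,
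Meng and Zhang \cite[Theorem 1.4]{HMZ}, which is Theorem \ref{ThA} below. The
second is to treat their results on Lang's conjecture with the same lemmas
(Theorem \ref{ThC} and Corollary \ref{Cor}).

There is recent related work in two directions. For Brody hyperbolic compact
K\"ahler manifolds, ampleness of the canonical bundle is proved in the preprint
\cite{Op1}. Qin and Tian \cite{QT} extend this to all compact manifolds, and show
that Brody hyperbolic projective varieties are of general type. These proofs use a
uniform bound on holomorphic discs, which is not known under the algebraic
hypothesis considered here. Proofs of the abundance conjecture are given in the
preprints \cite{Op2} and \cite{HJL}. None of these four papers is used in our
proofs.

We recall the two conjectures that serve as hypotheses in \cite{HMZ}. The
terminology is explained in \ref{conv}.

\begin{conjecture}\label{CY}
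An absolutely minimal Calabi--Yau variety of positive dimension, all of whose
birational morphisms onto normal projective varieties are isomorphisms, is never
algebraic Lang hyperbolic.
\end{conjecture}

The second conjecture is phrased in terms of the nef reduction.

\begin{theorem}[{\cite[Theorem 2.1]{8aut}}]\label{nefred}
Let $L$ be a nef $\Q$-Cartier divisor on a normal projective variety $Y$. There is
a rational map $\tau : Y \dashrightarrow T$, unique up to birational equivalence of
$T$, with the following properties.
\begin{itemize}
\item[(1)] It is almost holomorphic: it restricts to a proper surjective morphism
with connected fibres between dense open subsets.
\item[(2)] $L$ is numerically trivial on a general fibre.
\item[(3)] $L \cdot C > 0$ for each curve $C$ through a very general point of $Y$
that is not contracted by $\tau$.
\end{itemize}
\end{theorem}

The {\it nef dimension} of $L$ is $n(L) := \dim T$. Thus $n(L) = \dim Y$ exactly
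when $L$ is positive on all curves through a very general point.

\begin{conjecture}\label{Ab}
Let $Y$ be a projective klt variety with $K_Y$ nef, satisfying Hyp(A):
$n(K_Y) = \dim Y$.
\begin{itemize}
\item[(1)] $K_Y$ is semi-ample.
\item[(2)] If $Y$ is canonical and $K_Y \not\equiv 0$, then $\kappa(Y) > 0$.
\end{itemize}
\end{conjecture}

Here is the main theorem. We count $X$ among the subvarieties of $X$, and write
$\Nklt(X)$ for its closed set of non-klt points.

\begin{theorem}\label{ThA}
Let $X$ be an algebraic Lang hyperbolic normal projective variety with $K_X$
$\Q$-Cartier. Suppose that Conjecture $\ref{CY}$ is true for varieties birational
to subvarieties of $X$, and Conjecture $\ref{Ab}(1)$ for varieties birational to
$X$.

Then there are a projective klt variety $X_c$ with $K_{X_c}$ ample and a birational
morphism $f_c : X_c \to X$ which is an isomorphism over $X \setminus \Nklt(X)$. The
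divisor $E_c := f_c^*K_X - K_{X_c}$ is effective and $f_c$-exceptional, and
$f_c(E_c) \subseteq \Nklt(X)$. If $X$ is klt, then $f_c$ is an isomorphism and
$K_X$ is ample.
\end{theorem}

In the next two statements $X$ need not be normal. They correspond to
\cite[Theorem 1.5 and Corollary 1.6(1)]{HMZ}; see Remark \ref{rem}(2) for one
difference in the hypotheses of the first.

\begin{theorem}\label{ThC}
Let $X$ be an algebraic Lang hyperbolic projective variety of dimension $n \ge 1$.
Suppose that either
\begin{itemize}
\item[(a)] Conjecture $\ref{Ab}(1)$ is true for varieties birational to $X$, or
\item[(b)] Conjecture $\ref{Ab}(2)$ is true for varieties birational to
subvarieties of $X$.
\end{itemize}
Then there is a birational morphism $g_m : X_m \to X$ from a projective canonical
variety with $K_{X_m}$ nef, for which one of the following holds.
\begin{itemize}
\item[(1)] $K_{X_m}$ is ample, so $X$ is of general type.
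\item[(2)] $n \ge 3$, and $X_m$ is an absolutely minimal Calabi--Yau variety and is
the normalization of $X$.
\item[(3)] A general fibre $F$ of the nef reduction $\tau$ of $K_{X_m}$ is an
absolutely minimal Calabi--Yau variety with $3 \le \dim F < n$, and is the
normalization of $g_m(F)$.
\end{itemize}
If {\rm (a)} or {\rm (b)} holds with Hyp(A) omitted from the conjecture, then
$\tau$ can be chosen to be a morphism.
\end{theorem}

\begin{corollary}\label{Cor}
Let $X$ be an algebraic Lang hyperbolic projective variety. If Conjectures
$\ref{CY}$ and $\ref{Ab}(2)$ are true for varieties birational to subvarieties of
$X$, then every subvariety of $X$ is of general type.
\end{corollary}

\begin{remark}\label{rem}
(1) In dimension at most three, Conjecture \ref{Ab} holds even without Hyp(A)
\cite[\S 3.13]{KM}. According to \cite{Op2} and \cite[Theorem 1.1]{HJL}, the same
is true in every dimension. Granting this, Theorem \ref{ThC} is unconditional, and
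only Conjecture \ref{CY} remains as a hypothesis in Theorem \ref{ThA} and
Corollary \ref{Cor}.

(2) In \cite[Theorem 1.5]{HMZ}, Conjecture \ref{Ab}(2) is assumed only for
varieties birational to $X$. For $n \ge 4$ we obtain that wording only through the
preprints cited in (1). The reason is that passing from $\kappa > 0$ to abundance
requires information on the fibres of the Iitaka fibration (cf.~\cite{Lai}).
Indeed, suppose that $Z$ were an algebraic Lang hyperbolic counterexample to
Conjecture \ref{Ab}(2) with $\kappa(Z) = 0$, and let $X$ be its product with a
curve of genus two. Then $\kappa(X) = 1$, so Conjecture \ref{Ab}(2) would hold for
all varieties birational to $X$. Yet $X$ would not be of general type and its
minimal models would satisfy Hyp(A), so none of the three cases would occur. The
narrower wording thus contains a case of the conjecture itself. This issue does not
affect Theorem \ref{ThA} or Corollary \ref{Cor}.
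\end{remark}

\begin{setup}\label{comments}
{\bf Comments about the proofs.}
We keep the plan of \cite{HMZ}: make the canonical divisor nef by working over $X$,
and apply Conjecture \ref{CY} to a fibre of its nef reduction. The first idea also
appears in Fujino's paper \cite{Fj09}. There are three simplifications.

(i) In \cite{HMZ}, $X_c$ is reached by a dlt blowup, a relative minimal model and a
pluricanonical morphism. The theorem of Hacon and M$^{\rm c}$Kernan \cite{HM} on
rational chain connectedness then shows that $X_c$ maps to $X$. We define $X_c$ at
the outset as one $\Proj$ over $X$, using a boundary that the construction itself
contracts (Lemma \ref{model}). Its canonical divisor is ample over $X$, so the
fibres of the nef reduction are finite over $X$ and are themselves hyperbolic.

(ii) Lemma \ref{cone}, which makes $K_{X_c}$ nef and then ample, also shows that
these fibres are canonical, absolutely minimal and without birational contractions.
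This replaces the uniruledness criterion of \cite{BDPP}, Nakayama's
$\sigma$-decomposition and the other uses of \cite{HM}.

(iii) We prove $q = 0$ for the fibres first, by counting vector fields. Then
$K \sim_{\Q} 0$ is automatic. This replaces Kawamata's abundance theorem for
$K \equiv 0$ and his splitting theorem for the Albanese map
\cite[Theorems 8.2 and 8.3]{Ka85}.

Besides Theorem \ref{nefred}, which is needed to state the hypothesis, the proof of
Theorem \ref{ThA} uses only textbook results and \cite[Theorem 1.2]{BCHM} for
birational morphisms. The last is used in \cite{HMZ} as well.

The individual devices have precedents. The perturbation in Lemma \ref{cone} goes
back to Kawamata \cite{Ka91}; see also \cite[Lemma 2.1]{DT}. Lemma \ref{model} is a
variant of the canonical and log canonical modifications \cite[\S 1.4]{Ko},
\cite{FH}, and for smooth $U$ it is essentially \cite[Lemma 2.6]{HMZ}. The
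statement of Lemma \ref{ext} is due to \cite{HM}, and Fujino \cite{Fj26} also
derives it from minimal model theory. The count of vector fields is classical for
manifolds with trivial canonical bundle; for singular varieties compare
\cite[\S 8]{Ka85} and \cite{To}. The comparison of canonical divisors in \ref{pfC}
is of a standard kind; compare \cite[Theorem 3.1]{HJL}.
\end{setup}

\section{Preliminary results}

\begin{setup}\label{conv}
{\bf Convention, notation and terminology.}
We follow \cite{KM}. From now on {\it hyperbolic} stands for algebraic Lang
hyperbolic.
\begin{itemize}
\item[(i)] Divisors have rational coefficients and boundaries are effective. A
{\it klt} (resp.~{\it canonical}) variety is a normal $\Q$-Gorenstein variety with
at worst klt (resp.~canonical) singularities. Kodaira dimensions are computed on
resolutions.
\item[(ii)] A {\it Calabi--Yau variety} is a projective canonical variety $F$ with
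$K_F \sim_{\Q} 0$ and $q(F) := h^1(F, \OO_F) = 0$.
\item[(iii)] A projective variety is {\it absolutely minimal} if all birational
maps to it from projective klt varieties are morphisms.
\item[(iv)] A hyperbolic variety contains no rational curve, because $\PP^1$ is
covered by an elliptic curve. A variety with a finite morphism to a hyperbolic
variety is hyperbolic.
\end{itemize}
\end{setup}

\begin{setup}\label{tools}
{\bf Three results from birational geometry.}
All varieties in this paragraph are projective.

\smallskip\noindent
(C) {\it Cone theorem} \cite[Theorems 3.7 and 3.25]{KM}. Let $(Y, \Delta)$ be a klt
pair of dimension $n$ and $\pi : Y \to S$ a morphism. Then $\overline{NE}(Y/S)$ is
generated by its $(K_Y + \Delta)$-non-negative part and by rational curves $C$
contracted by $\pi$ with $-2n \le (K_Y + \Delta) \cdot C < 0$.

\smallskip\noindent
(N) {\it Negativity lemma} \cite[Lemma 3.39]{KM}. Let $\pi : Y \to S$ be a
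birational morphism of normal varieties and $B$ a $\Q$-Cartier divisor on $Y$. If
$-B$ is $\pi$-nef and $\pi_*B \ge 0$, then $B \ge 0$.

\smallskip\noindent
(M) {\it Log canonical models} \cite[Theorem 1.2]{BCHM}, \cite[3.50--3.52]{KM}. Let
$(W, \Delta)$ be a klt pair with $W$ smooth and $\mu : W \to X$ a birational
morphism. For $r > 0$ sufficiently divisible,
$$Y := \Proj_X \bigoplus_{m \ge 0} \mu_*\OO_W(mr(K_W + \Delta))$$
is a normal projective variety. The natural map $\varphi : W \dashrightarrow Y$ is
birational and $\varphi^{-1}$ contracts no divisor. The pair
$(Y, \varphi_*\Delta)$ is klt and $K_Y + \varphi_*\Delta$ is ample over $X$. If
$\Delta = 0$, then $Y$ is canonical.
\end{setup}

\begin{lemma}\label{cone}
Let $\pi : Y \to S$ be a morphism of projective varieties and $(Y, \Delta)$ a klt
pair. Suppose that $D := K_Y + \Delta$ is positive on every rational curve
contracted by $\pi$. Then $D$ is $\pi$-nef. If in addition $D$ is big or $\pi$ is
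birational, then $D$ is $\pi$-ample.
\end{lemma}

\begin{proof}
The first assertion follows from (C). Under either additional hypothesis,
$D + \pi^*H$ is big for some ample $H$ on $S$. By Kodaira's lemma,
$D + \pi^*H \sim_{\Q} A + E$ with $A$ ample and $E \ge 0$. Choose a rational
$\varepsilon > 0$ with $(Y, \Delta + \varepsilon E)$ klt and an integer $r > 0$
with $rD$ Cartier. Put $n := \dim Y$ and
$$L := 2nrD + (D + \varepsilon E).$$
Apply (C) to $(Y, \Delta + \varepsilon E)$. On the
$(D + \varepsilon E)$-non-negative part of the cone, $L \ge 0$ because $D$ is
$\pi$-nef. On each of the rational curves $C$ in (C), $L \cdot C \ge 2n - 2n = 0$
because $rD \cdot C \ge 1$. So $L$ is $\pi$-nef, and
$$L + \varepsilon A \sim_{\Q} (2nr + 1 + \varepsilon)D + \varepsilon\pi^*H$$
is $\pi$-ample.
\end{proof}

The next lemma constructs both $X_c$ and $X_m$.

\begin{lemma}\label{model}
Let $X$ be a projective variety and $U \subseteq X$ a dense open subset which is
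klt. There is a birational morphism $f : Y \to X$ from a projective klt variety
such that $K_Y$ is $f$-ample and $f$ is an isomorphism over $U$. Moreover:
\begin{itemize}
\item[(1)] If $U$ is smooth, then $Y$ is canonical.
\item[(2)] If $X$ is normal and $K_X$ is $\Q$-Cartier, then $E := f^*K_X - K_Y$ is
effective and $f$-exceptional, and $f(E) \subseteq X \setminus U$.
\item[(3)] If $X$ contains no rational curve, then $K_Y$ is nef, and it is ample if
it is big.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W$ be a projective log resolution of the normalization of $X$, with induced
morphism $\mu : W \to X$. On $\mu^{-1}(U)$ write
$$K_W + N = \mu^*K_U + P,$$
where $N$ and $P$ are effective, exceptional and without common components. Let
$\Delta$ be the closure of $N$ in $W$. It has simple normal crossing support, and
its coefficients are less than one since $U$ is klt. So $(W, \Delta)$ is klt. Let
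$f : Y \to X$ and $\varphi$ be given by (M).

As $P$ is effective and exceptional, $\mu_*\OO_W(mr(K_W + \Delta))$ restricts on
$U$ to the $m$-th power of the line bundle $\OO_U(rK_U)$. Hence $f$ is an
isomorphism over $U$, and $\varphi$ agrees with $\mu$ on $\mu^{-1}(U)$. Every
component of $\Delta$ meets $\mu^{-1}(U)$ and is $\mu$-exceptional, so
$\varphi_*\Delta = 0$. Thus $Y$ is klt and $K_Y$ is $f$-ample.

If $U$ is smooth, then $\Delta = 0$, which gives (1). In (2), $E$ is exceptional
and vanishes over $U$; since $-E$ is $f$-ample, $E \ge 0$ by (N). In (3), every
rational curve on $Y$ is contracted by $f$ and so is $K_Y$-positive. Now use Lemma
\ref{cone} with $S$ a point.
\end{proof}

The rest of this section checks the hypotheses of Conjecture \ref{CY}.

\begin{lemma}\label{ext}
A projective variety $F$ containing no rational curve is absolutely minimal.
\end{lemma}

\begin{proof}
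Let $h : V \dashrightarrow F$ be a birational map from a projective klt variety,
with closed graph $\Gamma \subseteq V \times F$. Take a projective log resolution
$p : W \to V$ that factors through $\Gamma$, and write $K_W + N = p^*K_V + P$ as
above. Apply (M) to the klt pair $(W, N)$ over $\Gamma$. We obtain
$\varphi : W \dashrightarrow Y$ and a birational morphism
$\pi : Y \to \Gamma \to V$ such that
$$D := K_Y + \varphi_*N = \pi^*K_V + \varphi_*P$$
is ample over $\Gamma$.

A rational curve contracted by $\pi$ also maps to a point of $F$, hence to a point
of $\Gamma$, so it is $D$-positive. By Lemma \ref{cone}, $D$ is $\pi$-ample, and
therefore so is $\varphi_*P$. This divisor is effective and $\pi$-exceptional, so
(N) with $B = -\varphi_*P$ gives $\varphi_*P = 0$. Hence $\pi$ is finite, and it is
an isomorphism since $V$ is normal. Thus $h$ is the morphism
$V \cong Y \to \Gamma \to F$.
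\end{proof}

\begin{lemma}\label{irr}
Let $F$ be a hyperbolic projective klt variety of dimension $d \ge 1$ with
$K_F \equiv 0$. Then $q(F) = 0$ and $K_F \sim_{\Q} 0$.
\end{lemma}

\begin{proof}
A numerically trivial line bundle has a positive power in $\Pic^0(F)$
\cite[Corollary 1.4.38]{Laz}, which is an abelian variety of dimension $q(F)$. So
it is enough to show that $q(F) = 0$.

Since $\Pic^0(F)$ is divisible, $K_F - L$ is a torsion Weil divisor for some
Cartier divisor $L$. Let $\gamma : F' \to F$ be the associated normal irreducible
cyclic cover. It is \'etale in codimension one, and $K_{F'} \sim \gamma^*L$ is
Cartier and numerically trivial. The variety $F'$ is hyperbolic and klt
\cite[Proposition 5.20]{KM}, and $q(F) \le q(F')$ because $\OO_F$ is a direct
summand of $\gamma_*\OO_{F'}$. So we may assume that $\omega_F$ is invertible.

Let $\mu : W \to F$ be a projective resolution which is an isomorphism over the
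smooth locus. The line bundle $M := \mu^*\omega_F$ is numerically trivial, so it
has a flat Hermitian metric. Being klt, $F$ is Cohen--Macaulay with rational
singularities \cite[Theorems 5.10 and 5.22]{KM}. Therefore
$$q(F) = h^{d-1}(F, \omega_F) = h^{d-1}(W, M)
= h^0(W, \Omega_W^{d-1} \otimes M^{-1}) \le h^0(F, T_F).$$
The equalities come, in order, from Serre duality, from $R\mu_*\OO_W = \OO_F$, and
from conjugation of harmonic forms with values in $M$. The inequality holds because
$\Omega^{d-1} \otimes \omega^{-1} \cong T$ on the smooth locus of $F$, and the
tangent sheaf $T_F$ is reflexive.

Now $H^0(F, T_F)$ is the Lie algebra of the algebraic group $\Aut^0(F)$ \cite{MO}.
If this group were non-trivial, then by Chevalley's structure theorem it would
contain $\mathbb{G}_a$, $\mathbb{G}_m$ or a non-zero abelian variety. A non-trivial
orbit of that subgroup would give a rational curve in $F$ or a non-constant
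morphism to $F$ from an abelian variety. Hence $h^0(F, T_F) = 0$.
\end{proof}

\begin{proposition}\label{Ktriv}
Let $F$ be a hyperbolic projective klt variety of dimension $d \ge 1$ with
$K_F \equiv 0$. Then $F$ is an absolutely minimal Calabi--Yau variety, and every
birational morphism $\pi : F \to S$ onto a normal projective variety is an
isomorphism. In other words, $F$ is a counterexample to Conjecture $\ref{CY}$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{model} to $F$ and its smooth locus. We get $f : Y \to F$ with $Y$
canonical and $K_Y \equiv -E$ nef, where $E \ge 0$. Then $E \cdot H^{d-1} \le 0$
for $H$ ample, so $E = 0$. Thus $K_Y \equiv 0$ is $f$-ample, $f$ is an isomorphism,
and $F$ is canonical. By Lemmas \ref{ext} and \ref{irr}, $F$ is an absolutely
minimal Calabi--Yau variety.

As $F$ contains no rational curve, Lemma \ref{cone} shows that $K_F \equiv 0$ is
$\pi$-ample. So $\pi$ is finite, hence an isomorphism.
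\end{proof}

\section{Proof of Theorems}

The three results of the Introduction share the following step.

\begin{lemma}\label{fibre}
Let $X$ be a hyperbolic projective variety and $f : Y \to X$ as in Lemma
$\ref{model}$. A general fibre $F$ of the nef reduction of $K_Y$ is a hyperbolic
projective klt variety with $K_F \equiv 0$, and it is the normalization of $f(F)$.
If Conjecture $\ref{CY}$ is true for varieties birational to subvarieties of $X$,
then $n(K_Y) = \dim Y$.
\end{lemma}

\begin{proof}
The divisor $K_Y$ is nef by Lemma \ref{model}(3). Since $F$ is a general fibre of a
proper morphism with connected fibres defined on an open subset of $Y$, it is a
projective klt variety and $K_F = K_Y|_F \equiv 0$ (generic smoothness on a log
resolution). As $K_Y$ is $f$-ample, $f|_F$ is finite, so $F$ is hyperbolic. As $F$
meets $f^{-1}(U)$, it maps birationally onto $f(F)$. The last assertion follows
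from Proposition \ref{Ktriv}, which forces $\dim F = 0$.
\end{proof}

\begin{setup}
{\bf Proof of Theorem \ref{ThA}.}
Let $f_c : X_c \to X$ be given by Lemma \ref{model} with
$U = X \setminus \Nklt(X)$. That lemma gives all the assertions once $K_{X_c}$ is
known to be big. By Lemma \ref{fibre}, $n(K_{X_c}) = \dim X_c$, so $K_{X_c}$ is
semi-ample by Conjecture \ref{Ab}(1). The morphism defined by a free multiple of
$K_{X_c}$ contracts no curve through a very general point, because $K_{X_c}$ is
positive on all such curves. So this morphism is generically finite, and $K_{X_c}$
is big. \qed
\end{setup}

\begin{setup}\label{pfC}
{\bf Proof of Theorem \ref{ThC}.}
Let $g_m : Y = X_m \to X$ be given by Lemma \ref{model} with $U$ the smooth locus.
Let $F$ be a general fibre of the nef reduction $\tau$ of $K_Y$.

Suppose that $\dim F > 0$. By Lemma \ref{fibre} and Proposition \ref{Ktriv}, $F$ is
a hyperbolic absolutely minimal Calabi--Yau variety and is the normalization of
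$g_m(F)$. There is no Calabi--Yau curve. A Calabi--Yau surface is resolved by a K3
or Enriques surface, so it contains infinitely many curves of geometric genus at
most one \cite[Appendix]{MM} and is not hyperbolic. Hence $\dim F \ge 3$, and we
are in Case (2) or (3) according as $F = Y$ or not.

Two statements remain: that $K_Y$ is big, hence ample, if $n(K_Y) = n$; and that
$K_Y$ is semi-ample if Hyp(A) is omitted. In the latter case the fibration defined
by $K_Y$ is a nef reduction. Under (a), the second statement is assumed and the
first follows as in the proof of Theorem \ref{ThA}.

Assume (b). There is nothing to prove if $K_Y$ is big (Lemma \ref{model}(3)) or if
$K_Y \equiv 0$ (Case (2)). Otherwise, in either of the two situations, (b) gives
$0 < \kappa(Y) < n$. Let $G$ be a very general fibre of the Iitaka fibration, on a
resolution of $Y$ where this fibration is a morphism. Then $\kappa(G) = 0$ and
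$\dim G = n - \kappa(Y) > 0$ \cite[Theorem 2.1.33]{Laz}, and $G$ maps birationally
onto a subvariety of $X$. Lemma \ref{model}, applied to that subvariety, gives a
canonical variety $G_m$ birational to $G$ with $K_{G_m}$ nef.

Take a common resolution $G'$ of $G$ and $G_m$, with induced morphisms
$a : G' \to Y$ and $b : G' \to G_m$. Since $Y$ is canonical, adjunction on the
general fibre $G$ gives
$$a^*K_Y + P \sim_{\Q} K_{G'} = b^*K_{G_m} + Q$$
with $P \ge 0$ and $Q$ $b$-exceptional. Put $B := P - Q$. Then $-B$ is $b$-nef and
$b_*B \ge 0$, so by (N)
\begin{equation}\label{comp}
b^*K_{G_m} \sim_{\Q} a^*K_Y + B, \qquad B \ge 0.
\end{equation}

Suppose that $n(K_Y) = n$. A curve through a very general point of $G'$ is not
contained in $\Supp B$, and $a$ maps it to a curve through a very general point of
$Y$. By \eqref{comp}, $b^*K_{G_m}$ is positive on it. So $n(K_{G_m}) = \dim G$, and
(b) gives $\kappa(G) > 0$. This contradiction proves the first statement.

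Suppose that Hyp(A) is omitted. Then $\kappa(G) = 0$ forces $K_{G_m} \equiv 0$. By
\eqref{comp}, $-B$ is nef, so $B = 0$ and $a^*K_Y \equiv 0$. By Theorem
\ref{nefred}(3), $\tau$ contracts $a(G')$ to a point, whence
$n(K_Y) \le n - \dim G = \kappa(Y)$. The numerical dimension of a nef divisor lies
between its Iitaka dimension and its nef dimension \cite[Proposition 2.8]{8aut}, so
that of $K_Y$ equals $\kappa(Y)$. By Kawamata's theorem \cite[Theorem 1.1]{Ka85b},
\cite{Fj11}, a nef canonical divisor with this property on a projective klt variety
is semi-ample. \qed
\end{setup}

\begin{setup}
{\bf Proof of Corollary \ref{Cor}.}
We do not need Theorem \ref{ThC}. Let $Z \subseteq X$ be a subvariety of positive
dimension. Lemmas \ref{model} and \ref{fibre}, applied to $Z$ and its smooth locus,
give a canonical variety $Y$ birational to $Z$ with $K_Y$ nef and
$n(K_Y) = \dim Y > 0$. By Conjecture \ref{Ab}(2), $\kappa(Z) > 0$.

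A very general fibre of the Iitaka fibration of $Z$ has Kodaira dimension zero and
is birational to a subvariety of $X$. By what was just shown, it is a point. So $Z$
is of general type. \qed
\end{setup}

\begin{thebibliography}{99}

\bibitem{8aut} T.~Bauer, F.~Campana, T.~Eckl, S.~Kebekus, T.~Peternell, S.~Rams,
T.~Szemberg and L.~Wotzlaw, A reduction map for nef line bundles, in: Complex
geometry (G\"ottingen, 2000), Springer, 2002, 27--36.

\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~M$^{\rm c}$Kernan,
Existence of minimal models for varieties of log general type, J. Amer. Math. Soc.
\textbf{23} (2010), 405--468.

\bibitem{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un and T.~Peternell, The
pseudo-effective cone of a compact K\"ahler manifold and varieties of negative
Kodaira dimension, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem{DT} S.~Diverio and S.~Trapani, Quasi-negative holomorphic sectional
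curvature and positivity of the canonical bundle, J. Differential Geom.
\textbf{111} (2019), 303--314.

\bibitem{Fj09} O.~Fujino, On maximal Albanese dimensional varieties,
arXiv:0911.2851.

\bibitem{Fj11} O.~Fujino, On Kawamata's theorem, in: Classification of algebraic
varieties, Eur. Math. Soc., 2011, 305--315.

\bibitem{Fj26} O.~Fujino, Rational chain connectedness in the complex analytic
setting, arXiv:2602.19415.

\bibitem{FH} O.~Fujino and K.~Hashizume, Existence of log canonical modifications
and its applications, arXiv:2103.01417.

\bibitem{HM} C.~D.~Hacon and J.~M$^{\rm c}$Kernan, On Shokurov's rational
connectedness conjecture, Duke Math. J. \textbf{138} (2007), 119--136.

\bibitem{HMZ} F.~Hu, S.~Meng and D.-Q.~Zhang, Ampleness of canonical divisors of
hyperbolic normal projective varieties, arXiv:1407.5694.

\bibitem{HJL} Z.~Hu, Y.~Ji and K.~Liu, Log abundance via pluricanonical
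nonvanishing, arXiv:2612.25116.

\bibitem{Ka85} Y.~Kawamata, Minimal models and the Kodaira dimension of algebraic
fiber spaces, J. Reine Angew. Math. \textbf{363} (1985), 1--46.

\bibitem{Ka85b} Y.~Kawamata, Pluricanonical systems on minimal algebraic varieties,
Invent. Math. \textbf{79} (1985), 567--588.

\bibitem{Ka91} Y.~Kawamata, On the length of an extremal rational curve, Invent.
Math. \textbf{105} (1991), 609--611.

\bibitem{Ko} J.~Koll\'ar, Singularities of the minimal model program, Cambridge
Univ. Press, 2013.

\bibitem{KM} J.~Koll\'ar and S.~Mori, Birational geometry of algebraic varieties,
Cambridge Univ. Press, 1998.

\bibitem{Lai} C.-J.~Lai, Varieties fibered by good minimal models, Math. Ann.
\textbf{350} (2011), 533--547.

\bibitem{La} S.~Lang, Hyperbolic and Diophantine analysis, Bull. Amer. Math. Soc.
\textbf{14} (1986), 159--205.

\bibitem{Laz} R.~Lazarsfeld, Positivity in algebraic geometry I, Springer, 2004.

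\bibitem{MO} H.~Matsumura and F.~Oort, Representability of group functors, and
automorphisms of algebraic schemes, Invent. Math. \textbf{4} (1967), 1--25.

\bibitem{MM} S.~Mori and S.~Mukai, The uniruledness of the moduli space of curves
of genus 11, in: Lecture Notes in Math. \textbf{1016}, Springer, 1983, 334--353.

\bibitem{Op1} OpenAI, Canonical ampleness of compact hyperbolic K\"ahler manifolds,
preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Op2} OpenAI, Log abundance in characteristic zero, preprint, September
2026, \texttt{github.com/openai/math}.

\bibitem{QT} X.~Qin and Y.~Tian, Brody hyperbolicity, canonical ampleness, and
subvarieties of general type, arXiv:2611.41453.

\bibitem{To} B.~Totaro, The integral Hodge conjecture for 3-folds of Kodaira
dimension zero, arXiv:1907.08670.

\end{thebibliography}

\end{document}
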